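\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uh}{\mathbb{H}}
\newcommand{\hmin}{h_{\mathrm{min}}}
\newcommand{\hst}{h_{\mathrm{stab}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Short Proof of the Gap for the Faltings Height]{A Short Proof of the Gap in the Spectrum of the Faltings Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"obrich proved that the minimum of the stable Faltings height of elliptic curves is isolated, with a gap of at least $4.601\cdot 10^{-18}$. We give a short elementary proof, which yields a gap of $10^{-4}$. Its only analytic tool is Taylor's formula in the variable $q$, and all constants can be checked by hand. We also shorten the proof that the unstable height has no gap.
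\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $h(E/K)$ be the height that Faltings \cite{fal} attached to an elliptic curve $E$ over a number field $K$, and let $\hst(E/K)$ be its stable version (see Section 2). We normalize both as in \cite{del}. Deligne showed there that the smallest value of either height is
\begin{equation*}
\hmin=-0.74875248\dots,
\end{equation*}
the stable height of the curves with $j$-invariant $0$. L\"obrich \cite[Theorem 1.2]{loe} proved that every other value of $\hst$ exceeds $\hmin$ by at least $4.601\cdot 10^{-18}$. The purpose of this article is to give a simple proof of his theorem, in the following stronger form.

\begin{theorem}\label{gap}
Every elliptic curve $E/K$ with nonzero $j$-invariant satisfies
\begin{equation*}
h(E/K)>\hmin+10^{-4}.
\end{equation*}
Hence every elliptic curve $E/K$ satisfies
\begin{equation*}
\hst(E/K)=\hmin\qquad\text{or}\qquad \hst(E/K)>\hmin+10^{-4}.
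\end{equation*}
\end{theorem}

L\"obrich distinguishes two cases, according to the proportion of conjugates of the $j$-invariant that lie near $0$. He needs an explicit form of Silverman's comparison between the Faltings height and the Weil height \cite{cs}, estimates for the $j$-function by Faisant--Philibert and by Bilu--Luca--Pizarro-Madariaga, and Masser's study of the non-holomorphic Eisenstein series of weight $2$.

The closest earlier work is that of Burgos Gil, Menares and Rivera-Letelier \cite{bmr}, who found the gap independently. They proved that the second minimum of $\hst$ is attained at $j=1$, so that the exact gap is $1.243\ldots\cdot10^{-4}$. We borrow their idea of replacing the modular discriminant $\Delta$ by $j^a\Delta$ for a small $a>0$ (Section 3). It is an instance of the method of auxiliary functions of Smyth \cite{smy} and Zagier \cite{zag}; see \cite{bmqs} for a recent account. The difficulty then lies in bounding $|j(\tau)|^a|\Delta(\tau)|\im(\tau)^6$. In \cite[Proposition A]{bmr} the maximum is located, for a suitable $a$, by applying distortion theorems for univalent functions to invert $j$, approximating the hyperbolic Green function and two of its derivatives, and treating three regions of the $j$-plane.

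Our contribution is a direct bound for this function (Section 4). Taylor's formula at the point $q=-e^{-\pi\sqrt3}$ is accurate enough on a disc that covers the whole fundamental domain, and it reduces the problem to minimizing one quadratic polynomial. There is no case distinction and no machine computation, and we use none of the results above, including Deligne's. The argument does not identify the second minimum.

In Section 5, which is not needed for Theorem \ref{gap}, we reprove L\"obrich's complementary result \cite[Theorem 1.3]{loe} that $\hmin$ is not isolated among the values of $h$. A single curve suffices.

\begin{theorem}\label{nogap}
Let $E$ be the curve $Y^2+Y=X^3+31$, which has $j$-invariant $0$. For each odd $n\geq1$ there is a number field $K$ with
\begin{equation*}
h(E/K)=\hmin+\frac{\log 5}{2n}.
\end{equation*}
\end{theorem}

\section{Definitions and Preliminaries}

For $\tau$ in the upper half-plane $\uh$ put $q=e^{2\pi i\tau}$. With $\sigma_k(n)=\sum_{d\mid n}d^k$, let
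\begin{equation*}
\Delta=(2\pi)^{12}q\prod_{n\geq1}(1-q^n)^{24},\qquad
E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\qquad
j=\frac{(2\pi)^{12}E_4^3}{\Delta}.
\end{equation*}
The functions $j$ and
\begin{equation*}
V(\tau):=-\tfrac1{12}\log\bigl(|\Delta(\tau)|\im(\tau)^6\bigr)
\end{equation*}
are invariant under $\operatorname{SL}_2(\Z)$, and every orbit contains a point with $\im\tau\geq\sqrt3/2$. The point $\varrho=e^{2\pi i/3}$ is a zero of $E_4$ and of $j$.

Let $E/K$ have $j$-invariant $j_E$ and minimal discriminant ideal $\Delta_{E/K}$, of absolute norm $N(\Delta_{E/K})$. For each embedding $\sigma:K\hookrightarrow\C$ choose $\tau_\sigma$ with $j(\tau_\sigma)=\sigma(j_E)$ and $\im\tau_\sigma\geq\sqrt3/2$.

\begin{definition}[cf.~{\cite[Proposition 1.1]{cs}}]
The \emph{Faltings height} of $E/K$ is
\begin{equation*}
h(E/K):=\frac1{[K:\Q]}\Bigl(\tfrac1{12}\log N(\Delta_{E/K})+\sum_\sigma V(\tau_\sigma)\Bigr)+\tfrac12\log\pi .
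\end{equation*}
The \emph{stable Faltings height} is $\hst(E/K):=h(E/L)$, where $L/K$ is any finite extension over which $E$ is everywhere semistable.
\end{definition}

A curve with $j_E=0$ has potentially good reduction everywhere, so its stable height is $\hmin=V(\varrho)+\frac12\log\pi$. We take this as the definition of $\hmin$. Putting $G(\tau):=12(V(\tau)-V(\varrho))$, we obtain
\begin{equation}\label{height}
12[K:\Q]\bigl(h(E/K)-\hmin\bigr)=\log N(\Delta_{E/K})+\sum_\sigma G(\tau_\sigma).
\end{equation}

\section{An Estimate between Faltings Height and $j$-Invariant}

The arithmetic part of the proof is the following form of the lower bound in \cite[\S2.2]{bmr}.

\begin{proposition}\label{arith}
If $j_E\neq0$ and $0\leq a\leq1$, then
\begin{equation*}
h(E/K)-\hmin\geq\frac1{12[K:\Q]}\sum_\sigma\bigl(G(\tau_\sigma)-a\log|j(\tau_\sigma)|\bigr).
\end{equation*}
\end{proposition}

\begin{proof}
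At each prime, the product of $j_E$ with the discriminant of a minimal Weierstra\ss{} equation is the integral element $c_4^3$. So $j_E\Delta_{E/K}$ is a nonzero integral ideal, as is $\Delta_{E/K}$. Both have norm at least $1$, whence
\begin{equation*}
\log N(\Delta_{E/K})\geq a\log N(\Delta_{E/K})\geq-a\sum_\sigma\log|\sigma(j_E)|.
\end{equation*}
Now apply \eqref{height}.
\end{proof}

\section{Proof of Theorem \ref{gap}}

We rescale $q$ so that $\varrho$ corresponds to $1$. Set
\begin{equation*}
\lambda:=\pi\sqrt3,\qquad r:=e^{-\lambda},\qquad u:=e^{2\pi i(\tau-\varrho)}=-q/r,\qquad\delta:=|1-u|.
\end{equation*}
Here $5.44<\lambda<5.442$ and $230<1/r<231$. Since $2\pi\im\tau=\lambda-\log|u|$, the condition $\im\tau\geq\sqrt3/2$ means that $|u|\leq1$. The theorem rests on two inequalities.

\begin{lemma}\label{lower}
If $|u|\leq1$, then $1000\,G(\tau)+\log|u|\geq48\delta^2-\delta$.
\end{lemma}

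\begin{lemma}\label{upper}
If $|u|\leq1$ and $j(\tau)\neq0$, then $\log|j(\tau)|+\log|u|\leq\delta^2+17.5\delta-3.03$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $j_E\neq0$. Subtracting the second inequality from the first, we get at each $\tau=\tau_\sigma$
\begin{equation*}
1000\,G(\tau)-\log|j(\tau)|\geq47\delta^2-18.5\delta+3.03\geq3.03-\frac{18.5^2}{188}>1.2 .
\end{equation*}
Proposition \ref{arith} with $a=1/1000$ gives $h(E/K)-\hmin>1.2/12000=10^{-4}$. Applied over a field of semistable reduction, this gives the same bound for $\hst(E/K)$. If $j_E=0$, then $\hst(E/K)=\hmin$.
\end{proof}

It remains to prove the lemmas. For $|u|<1/r$ and $0<t<1/r$ define
\begin{align*}
P(u)&:=-24\sum_{n\geq1}\log(1-q^n)=24\sum_{n\geq1}\frac{\sigma_1(n)}{n}(-ru)^n,\\
Q(u)&:=1+240\sum_{n\geq1}\sigma_3(n)(-ru)^n,\\
\varphi(t)&:=-\log t-6\log(\lambda-\log t).
\end{align*}
Thus $Q(u)=E_4(\tau)$, and the definitions of $G$ and $j$ become
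\begin{align}
G(\tau)&=\varphi(|u|)-\varphi(1)+\re P(u)-P(1),\label{G}\\
\log|j(\tau)|+\log|u|&=3\log|Q(u)|+\re P(u)+\lambda.\label{j}
\end{align}
Because $r$ is small, $P$ is almost linear and $Q$ is almost quadratic.

\begin{lemma}\label{second}
If $|u|\leq1$, then $|P''(u)|\leq0.002$ and $|Q''(u)-0.08|\leq0.01$.
\end{lemma}

\begin{proof}
We use $\sigma_1(n)\leq n^2$ and $\sigma_3(n)\leq2n^3$. In both series below the ratio of consecutive terms is less than $5r<1/46$, so each sum is at most $46/45$ times its first term. Hence
\begin{align*}
|P''(u)|&\leq24\sum_{n\geq2}(n-1)n^2r^n<100r^2<0.002,\\
|Q''(u)-4320r^2|&\leq480\sum_{n\geq3}(n-1)n^4r^n<80000r^3<0.007.
\end{align*}
Finally, $0.08<4320r^2<0.082$.
\end{proof}

The smooth function $G$ is invariant under $\tau\mapsto-1/(\tau+1)$, which fixes $\varrho$ and acts on the tangent plane there as a rotation of order $3$. So the gradient of $G$ vanishes at $\varrho$, a classical fact. Differentiating \eqref{G} along the real $u$-axis at $u=1$, we find
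\begin{equation*}
A:=-P'(1)=\varphi'(1)=\frac6\lambda-1,\qquad\text{so}\qquad 0.102<A<0.103.
\end{equation*}
Taylor's formula and Lemma \ref{second} now give
\begin{equation}\label{taylor}
|P(u)-P(1)-A(1-u)|\leq0.001\delta^2\qquad\text{for }|u|\leq1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lower}]
For $0<t\leq1$ let $f(t):=\varphi(t)+0.001\log t$ and $\ell:=\lambda-\log t\geq\lambda$. As $-6/\ell+6/\ell^2$ increases for $\ell\geq2$, we have
\begin{equation*}
t^2f''(t)=0.999-\frac6\ell+\frac6{\ell^2}\geq0.999-\frac6\lambda+\frac6{\lambda^2}>0.999-1.103+0.202=0.098.
\end{equation*}
Thus $f''>0.098$ on $(0,1]$, and Taylor's formula yields
\begin{equation*}
f(t)-f(1)\geq-(A+0.001)(1-t)+0.049(1-t)^2.
\end{equation*}
Take $t=|u|$. Together with \eqref{G} and \eqref{taylor}, this shows that
\begin{equation*}
G(\tau)+0.001\log t\geq A(t-\re u)+0.049(1-t)^2-0.001(1-t)-0.001\delta^2.
\end{equation*}
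We have $A>0.098$, $t\geq\re u$ and $2(t-\re u)+(1-t)^2=\delta^2$. So the first two terms on the right add up to at least $0.049\delta^2$. Since $1-t\leq\delta$, the right side is at least $0.048\delta^2-0.001\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Since $P(0)=0$, taking $u=0$ in \eqref{taylor} gives $P(1)\leq0.001-A<-0.1$. Therefore \eqref{taylor} implies
\begin{equation}\label{Pbound}
\re P(u)\leq0.001\delta^2+0.103\delta-0.1.
\end{equation}
We treat $Q$ in the same way. Since $Q(1)=E_4(\varrho)=0$, Taylor's formula and Lemma \ref{second} give
\begin{equation*}
|Q(u)+Q'(1)(1-u)-0.04(1-u)^2|\leq0.005\delta^2\qquad\text{for }|u|\leq1.
\end{equation*}
Since $Q(0)=1$, taking $u=0$ gives $|Q'(1)|\leq0.965$. Therefore $|Q(u)|\leq0.045\delta^2+0.965\delta$. The inequality $\log x\leq x-1$ at $x=6|Q(u)|$ now yields
\begin{equation}\label{Qbound}
3\log|Q(u)|\leq18|Q(u)|-3-3\log6\leq0.81\delta^2+17.37\delta-8.375.
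\end{equation}
By \eqref{Pbound}, \eqref{Qbound} and $\lambda<5.442$, the right side of \eqref{j} is at most $0.811\delta^2+17.473\delta-3.033$, which proves the lemma.
\end{proof}

\section{A Construction for the Case $j_E=0$}

As in \cite[\S5]{loe}, we use two Weierstra\ss{} equations to obtain good reduction above $2$ and $3$, and then ramify the remaining bad prime. Working with a quadratic twist allows us to use $X^n-5$ in place of the Eisenstein polynomials constructed there.

\begin{proof}[Proof of Theorem \ref{nogap}]
Let $F$ be the splitting field of $16X^{12}+27$ over $\Q$. It contains $\varrho$ and is unramified outside $2$ and $3$. The given equation of $E$ has discriminant $-27\cdot5^6$. For $\beta\neq0$, the equation
\begin{equation*}
W_\beta:\ Y^2=X(X-\beta)(X+\varrho\beta)
\end{equation*}
has $j$-invariant $0$ and discriminant $16\beta^6$. Any equation with $j$-invariant $0$ can be brought to the form $Y^2=X^3-54c_6$, where $c_6^2$ is $-1728$ times the original discriminant. So the quotient of the invariants $c_6$ of $E$ and $W_5$ is a square root of $-27/16$, hence a sixth power in $F$. It follows that $E\cong W_5$ over $F$. The two discriminants show that $E/F$ has good reduction at all primes not dividing $5$.

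Let $\alpha=5^{1/n}$ and $K=F(\alpha)$. As $X^n-5$ is Eisenstein at every prime of $F$ above $5$, the element $\alpha$ has order $1$ at every prime of $K$ above $5$. As $5/\alpha=\alpha^{n-1}$ is a square, $E\cong W_5\cong W_\alpha$ over $K$. At these primes $W_\alpha$ is integral and its discriminant has order $6<12$, so it is minimal. Hence $\Delta_{E/K}=(\alpha^6)$, an ideal of norm $5^{6[K:\Q]/n}$. All $G(\tau_\sigma)$ vanish because $j_E=0$, and the theorem follows from \eqref{height}.
\end{proof}

\end{document}
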